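\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bone}{\mathbf 1}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sG}{\mathcal G}
\newcommand{\sE}{\mathcal E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\Ups}{\Upsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Optimal Strong Gaussian Approximation for Non-Markovian Epidemic Models}
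\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact rate in the functional central limit theorem (FCLT) for the non-Markovian SIS, SIR, SEIR and SIRS models. On a bounded time interval, an epidemic in a population of size $n$ can be coupled with its Gaussian approximation so that the numbers of individuals in all compartments differ by at most $C(\log n+x)$, with probability at least $1-e^{-x}$, for all $x\ge0$. Nothing is assumed about the joint laws of the exposed, infectious and immune periods, and $C$ does not depend on them. The order $\log n$ cannot be improved. The result also covers random infectivity functions of bounded $2$-variation. The proof rests on a Koml\'os--Major--Tusn\'ady inequality with error $\log n$ for Poisson random measures of arbitrary intensity, indexed by classes of functions whose uniform covering numbers are $O(\varepsilon^{-2})$.
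\end{abstract}

\maketitle

\section{Introduction}

For Markovian epidemic models, the accuracy of the Gaussian approximation has long been known. Let $X^n$ count the individuals in each compartment, in a population of size $n$. Kurtz \cite{Kurtz} showed that $X^n$ can be coupled with $n\bar X+\sqrt n\hat X$, where $\bar X$ is the deterministic limit and $\hat X$ the Gaussian fluctuation process, so that the error on a bounded time interval is $O(\log n)$. For the SIS, SIR, SEIR and SIRS models with generally distributed durations, Pang and Pardoux \cite{PP} proved a functional law of large numbers (FLLN) and a functional central limit theorem (FCLT), which identify $\bar X$ and $\hat X$ as solutions of Volterra equations. They later extended the FCLT to varying infectivity \cite{PP2}. These are weak convergence theorems, so they say only that the error is $o(\sqrt n)$.

In this paper we show that the error is of order $\log n$ for all the models of \cite{PP}. Theorem \ref{thm-main} provides one coupling under which, if the limits are started from the actual initial proportions,
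\[
\P\Big(\sup_{t\le T}\big|X^n(t)-n\bar X(t)-\sqrt n\hat X(t)\big|>C(\log n+x)\Big)\le e^{-x},\qquad x\ge0 .
\]
For these four models $C$ depends only on the contact rate and on $T$. The durations may have atoms, singular laws or infinite means, the successive durations of an individual may be dependent, and the limiting force of infection may vanish on parts of $[0,T]$. Theorem \ref{thm-lower} shows that no coupling achieves $o(\log n)$. We work in a general model which also includes varying infectivity.

There are two obstacles. First, the times at which an individual is infected, becomes infectious and recovers are dependent. Each of the corresponding counting processes can be approximated by the construction of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT}, but they must be approximated jointly. Theorem \ref{thm-PRM} does this for a Poisson random measure (PRM) with arbitrary intensity. Second, the infection rate is random. Replacing it by its limit inside the stochastic integrals, as in the proof of the FCLT, produces an error of order $n^{1/4}$, and KMT couplings are not adapted. We instead reveal the infections in $O(\log\log n)$ layers, each of which is Poisson given the previous ones.

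\subsection{Literature review}
A Gaussian limit for a non-Markovian SIR model was obtained by Wang \cite{Wang}, under a smoothness condition which \cite{PP} does not need. Models with varying infectivity were studied in \cite{FPP,PP2}, and an FCLT with gradually waning immunity is proved in \cite{Zotsa}; that last model is not covered here. Quantitative FCLTs are available for Markovian epidemics \cite{Kurtz}, \cite[Chapter 11]{EK}, \cite{BCDM}, and for Hawkes processes \cite{BCDM,Massat}. We know of no earlier rate for the models of \cite{PP}.

For the empirical distribution function of $n$ points, counted without normalization, the KMT error is $\log n$ in dimension one. It is $O(\log^2n)$ for the uniform law on the square \cite{Tusnady}. The general multivariate results of Massart \cite{Massart}, Rio \cite{Rio} and Dedecker, Merlev\`ede and Rio \cite{DMR} lose a power of $n$; the last gives $n^{1/3}$, up to logarithms, in every dimension. Cattaneo and Yu \cite{CY} reach $\log n$ for Lipschitz classes in dimension two, under conditions on the distribution. Theorem \ref{thm-iid} below gives $\log n$ jointly for the marginal empirical processes of an arbitrary random vector. Its combinatorial counterpart is the discrepancy of a fixed number of permutations, which is $O(\log n)$ \cite{Bohus} and can be of that order for three permutations \cite{NNN}.

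Several ideas in the proof have precedents. Chatterjee \cite{Chatterjee} derived KMT couplings from Stein's method. Transport along an interpolation, with a velocity found by Gaussian integration by parts, is used in \cite{LNP,Bonis,Fathi}. The decompositions of Section \ref{sec-cubic} are modelled on Bony's paraproduct \cite{Bony}, and the bound on triangular matrices by a log-determinant is familiar from online leverage scores \cite{CMP}. We also use restricted invertibility \cite{SS} and hypercontractivity \cite{Nelson}.

\subsection{Organization of the paper}
Section \ref{sec-model} describes the model and states the results, which Section \ref{sec-special} specializes to the classical models. Section \ref{sec-mult} proves a finite-dimensional coupling inequality. The approximations of the driving noise are deduced from it in Section \ref{sec-noise}. The upper and lower bounds for the epidemic are proved in Sections \ref{sec-upper} and \ref{sec-lower}. The Appendix contains maximal inequalities and a lemma which merges a family of couplings into one.

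\subsection{Notation}
For a vector-valued function on $[0,T]$, $\|\cdot\|$ is the supremum over time and coordinates. On Euclidean spaces, $|\cdot|$ is the norm and $e_x$ a basis vector; $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms, and $Q^*$ is the transpose of $Q$. Symmetric matrices are ordered as quadratic forms. The positive constants $c,C$ may change from line to line and depend only on the fixed parameters of the statement being proved, and $a\lesssim b$ means $a\le Cb$. An event holds \emph{at level $x$} if its complement has probability at most $Ce^{-x}$. A tilde denotes the compensated version of a PRM. The probability space is enlarged whenever needed, and couplings with a common marginal are glued along it.

\section{Epidemic models with general infection profiles}\label{sec-model}

\subsection{The model and its Gaussian approximation}
Fix $\lambda,T>0$, $v\ge1$, and integers $d\ge2$, $p\ge1$. An infection is described by a c\`adl\`ag \emph{profile} $z=(z_0,\dots,z_d):[0,T]\to[0,1]^{d+1}$, a function of the time since infection. The coordinate $z_1$ indicates that the individual is not susceptible, $\lambda z_2$ is its infectivity, and $z_0$ serves to count new infections. The other coordinates record any further quantities of interest.

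Among the $n$ individuals, $n_0$ are initially susceptible. The others form $p$ groups of sizes $n_1,\dots,n_p$. The members of group $l$ have profiles $Z^{l,j}$ with law $P_l$, started at time $0$. The $i$-th new infection occurs at a time $\tau_i$ and has a profile $Z^i$ with law $P$. All profiles are independent.

\begin{assumption}\label{AS}
The laws $P,P_1,\dots,P_p$ are carried by the set $\sZ$ of profiles for which $z_1$ is nonincreasing and $\{0,1\}$-valued, $z_2\le z_1$, and
\begin{equation}\label{2var}
\sum_k\big(z_a(t_k)-z_a(t_{k-1})\big)^2\le v\qquad\text{for every $a$ and all }0\le t_0<t_1<\dots\le T .
\end{equation}
Moreover $z_0\equiv1$ under $P$, and $z_0\equiv0$ under each $P_l$.
\end{assumption}

The state of the epidemic is
\begin{equation}\label{Xn}
X^n(t)=\sum_{l=1}^p\sum_{j=1}^{n_l}Z^{l,j}(t)+\sum_{i:\tau_i\le t}Z^i(t-\tau_i).
\end{equation}
Thus $A^n=X^n_0$ counts the new infections and $S^n=n-X^n_1$ the susceptibles. Infections occur at rate
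\[
\Ups^n(t)=\lambda S^n(t-)X^n_2(t-)/n .
\]
Precisely, let $\Pi$ be a PRM on $[0,T]\times\sZ\times\RR_+$ with mean $ds\,P(dz)\,du$, independent of the initial profiles. The pairs $(\tau_i,Z^i)$ are the $(s,z)$ for which $\Pi$ has an atom $(s,z,u)$ with $u\le\Ups^n(s)$.

Let $\bar z,\bar z^l$ be the mean profiles under $P,P_l$, and let $(\pi_0,\dots,\pi_p)$ be a probability vector. The fluid limit is the unique bounded solution of
\begin{equation}\label{fluid}
\bar X(t)=\sum_{l=1}^p\pi_l\bar z^l(t)+\int_0^t\bar z(t-s)\bar\Ups(s)ds,\qquad \bar\Ups=\lambda\bar S\bar X_2,\quad \bar S=1-\bar X_1 .
\end{equation}
Let $B^l$ be a centered Gaussian process with the covariance of $Z^{l,1}$, and let $W$ be a Gaussian white noise with control measure $ds\,P(dz)$, all independent. Put $\hat\pi_l=\sqrt n(n_l/n-\pi_l)$. The Gaussian process $\hat X$ is the solution of the linear Volterra equation
\begin{align}
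\hat X(t)&=\hat Y(t)+\int_0^t\bar z(t-s)\hat\Ups(s)ds,\qquad \hat\Ups=\lambda(\bar S\hat X_2-\bar X_2\hat X_1),\label{gauss}\\
\hat Y(t)&=\sum_{l=1}^p\big(\hat\pi_l\bar z^l(t)+\sqrt{\pi_l}B^l(t)\big)+\int_{[0,t]\times\sZ}z(t-s)\sqrt{\bar\Ups(s)}\,W(ds,dz).\notag
\end{align}
We write $\bar A=\bar X_0$ and $\hat A=\hat X_0$. The mismatch of the initial conditions is measured by
\[
\Delta_n=\sum_{l=0}^p\big(\sqrt{n_l}-\sqrt{n\pi_l}\big)^2 .
\]
It vanishes if $\pi_l=n_l/n$. It is bounded if $n_l=n\pi_l+O(1)$, and also if all $\pi_l>0$ and $n_l=n\pi_l+O(\sqrt n)$.

\begin{theorem}\label{thm-main}
There is a constant $C=C(\lambda,T,d,p,v)$ with the following property. Under Assumption \ref{AS}, for every $n\ge3$ and all $(n_l)$, $(\pi_l)$, the processes $X^n$ and $\hat X$ can be constructed on one probability space so that
\begin{equation}\label{main}
\P\Big(\big\|X^n-n\bar X-\sqrt n\hat X\big\|>C(\log n+\Delta_n+x)\Big)\le e^{-x}\qquad\text{for all }x\ge0 .
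\end{equation}
\end{theorem}

\begin{theorem}\label{thm-lower}
Fix $P$, $(P_l)$ satisfying Assumption \ref{AS} and fix $(\pi_l)$. Suppose that $\bar A(T)>0$ and $\sup_n\Delta_n<\infty$. Then for any sequence of couplings and any $\varepsilon>0$,
\[
\P\Big(\big\|A^n-n\bar A-\sqrt n\hat A\big\|\ge(\tfrac14-\varepsilon)\log n\Big)\to1\qquad\text{as }n\to\infty .
\]
\end{theorem}

\begin{remark}\rm
In the setting of Theorem \ref{thm-lower}, every Wasserstein distance of finite order, for the uniform norm, between the laws of $\sqrt n(X^n/n-\bar X)$ and $\hat X$ is therefore of exact order $n^{-1/2}\log n$. When immunity is permanent, $S^n=n_0-A^n$, and the lower bound already holds for the number of susceptibles.
\end{remark}

\begin{remark}\rm
Random initial conditions are handled by conditioning. If all $\pi_l>0$ and $\hat\pi$ converges in distribution, as assumed in \cite{PP}, then $\Delta_n\le\sum_l\hat\pi_l^2/\pi_l$ is tight. Since $\hat X$ is an affine function of $\hat\pi$, Theorem \ref{thm-main} contains the FCLT.
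\end{remark}

\subsection{The driving noise}
The following two approximations do not involve the epidemic.

\begin{definition}
Let $\kappa\ge1$. A class $\Theta$ of measurable functions with values in $[-1,1]$ is \emph{$\kappa$-regular} if, for every finitely supported probability $h$ and every integer $j\ge0$, there is $\Theta_j\subset\Theta$ with at most $\kappa2^j$ elements such that each $\theta\in\Theta$ is within $L^2(h)$-distance $2^{-j/2}$ of $\Theta_j$.
\end{definition}

\begin{theorem}\label{thm-PRM}
Let $\mu$ be a finite measure of total mass $|\mu|$ on a standard Borel space, and let $\Theta$ be a countable $\kappa$-regular class. A PRM $N$ with mean $\mu$ and a white noise $W_\mu$ with control measure $\mu$ can be coupled so that, with $c,C$ depending only on $\kappa$,
\[
\E\exp\Big(c\sup_{\theta\in\Theta}\big|\widetilde N(\theta)-W_\mu(\theta)\big|\Big)\le(2+|\mu|)^C .
\]
\end{theorem}

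\begin{theorem}\label{thm-iid}
Let $Z^1,\dots,Z^n$ be i.i.d. c\`adl\`ag processes on $[0,T]$, with values in $[0,1]^d$, which satisfy \eqref{2var}. They can be coupled with a centered Gaussian process $B$ having the covariance of $Z^1$ so that, with $C=C(d,v)$,
\[
\P\Big(\Big\|\sum_{j=1}^n(Z^j-\E Z^j)-\sqrt nB\Big\|>C(\log(2n)+x)\Big)\le e^{-x}\qquad\text{for all }x\ge0 .
\]
\end{theorem}

The choice $Z_a(t)=\bone(\zeta_a\le t)$ gives the joint KMT approximation of the marginal empirical processes of a random vector $(\zeta_1,\dots,\zeta_d)$, whatever its law.

\section{Special cases}\label{sec-special}

\subsection{SIR and SIS models}
Let $\eta$ be the infectious period, with c.d.f. $F$ for a new infection and $F_0$ for the single initial group. The SIR model corresponds to $z_1\equiv1$, $z_2(t)=\bone(t<\eta)$ and $z_3=1-z_2$. Then $X^n=(A^n,n-S^n,I^n,R^n)$. With $\hat S=-\hat X_1$ and $\hat I=\hat X_2$, equation \eqref{gauss} gives
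\[
\hat I(t)=\hat\pi_1(1-F_0(t))+\hat I_0(t)+\hat I_1(t)+\lambda\int_0^t(1-F(t-s))\big(\hat S\bar I+\bar S\hat I\big)(s)ds ,
\]
where $\hat I_0=\sqrt{\pi_1}B^1_2$ and $\hat I_1$ is the white noise integral. This is the equation found in \cite{PP}. The SIS model corresponds to $z_1(t)=z_2(t)=\bone(t<\eta)$.

\subsection{SEIR and SIRS models}
Let $(\xi,\eta)$ be two successive durations with any joint law. For the SEIR model take $z_1\equiv1$ and
\[
z_2(t)=\bone(\xi\le t<\xi+\eta),\qquad z_3(t)=\bone(t<\xi),\qquad z_4(t)=\bone(t\ge\xi+\eta).
\]
For the SIRS model take $z_1(t)=\bone(t<\xi+\eta)$, $z_2(t)=\bone(t<\xi)$ and $z_3=z_1-z_2$. There are two initial groups, and $\xi=0$ in the second one.

In all four models Assumption \ref{AS} holds with $v=2$. So it places no restriction on the durations, and the constant in \eqref{main} depends only on $\lambda$ and $T$.

\subsection{Varying infectivity}
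Let $\lambda z_2$ be a random infectivity function bounded by $\lambda$, as in \cite{FPP,PP2}. If $z_2$ consists of at most $k$ pieces, each $\frac12$-H\"older with constant $K$, then it satisfies \eqref{2var} with $v=k+K^2T$. For new infections, \cite{PP2} requires a H\"older exponent larger than $\frac12$ and regularity of the laws of the breakpoints; neither is needed here. For the initial infectivities, \cite{PP2} uses moment conditions on increments, whereas we use the pathwise condition \eqref{2var}.

\section{A coupling inequality for weighted sums}\label{sec-mult}

In this section $V$ is a set of $m\ge1$ points, denoted $x,y$, and $\Theta\subset\RR^V$ is $\kappa$-regular. Its restriction to any subset of $V$ is again $\kappa$-regular. Constants depend only on $\kappa$.

\begin{prop}\label{prop-mult}
Let $\xi\in\RR^V$ have i.i.d. coordinates with mean $0$ and variance $1$, taking finitely many values, each with probability at least $1/4$. Then $\xi$ can be coupled with a standard Gaussian vector $g$ so that
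\[
\E\exp\Big(c\sup_{\theta\in\Theta}|\langle\xi-g,\theta\rangle|\Big)\le(2m)^C .
\]
\end{prop}

The proof has two stages. We first create a Gaussian component in every coordinate, in $O(\log 2m)$ steps of bounded cost, without changing third moments. We then remove the non-Gaussian part in a single step. Each step requires a suitable way of writing the cubic form $\sum_x\sigma(x)\phi(x)^3$.

\subsection{Decompositions of a cubic form}\label{sec-cubic}

\begin{definition}
Let $F\subset B\subset V$. A \emph{cubic system for $F$ in $B$} is a family of symmetric $B\times B$ matrices $M_x(\phi)$, $x\in F$, linear in $\phi\in\RR^B$, such that $\langle\phi,M_x(\phi)\phi\rangle=\phi(x)^3$. For $\sigma\in[-1,1]^F$ put $M_\sigma=\sum_x\sigma(x)M_x$. The \emph{norm} and the \emph{variance} of the system are
\[
\sup_{\theta\in\Theta}\sup_\sigma\|M_\sigma(\theta)\|_\op\qquad\text{and}\qquad\sup_{\theta\in\Theta}\sum_{x\in F}\|M_x(\theta)\|_\HS^2 .
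\]
\end{definition}

For two matrices $Q,Q'$ let $Q_{(u)}=(1-u)Q+uQ'$ and
\[
M^{Q,Q'}_x(\phi)=3\,((Q'-Q)\phi)(x)\int_0^1Q_{(u)}^*e_xe_x^*Q_{(u)}\,du .
\]
Then $\langle\phi,M_x^{Q,Q'}(\phi)\phi\rangle=(Q'\phi)(x)^3-(Q\phi)(x)^3$. Summing along any chain of matrices from $0$ to $I$ therefore gives a cubic system. Note that
\begin{equation}\label{link}
M^{Q,Q'}_\sigma(\theta)=3\int_0^1Q_{(u)}^*\diag(\sigma r)Q_{(u)}\,du,\qquad r=\bone_F\,(Q'-Q)\theta .
\end{equation}

\begin{lemma}\label{lem-G}
Let $h>0$ be a probability on $V$, $H=\diag(h)$ and $j\ge0$. There is a symmetric matrix $0<G\le I$ such that $-\log\det G\le C_12^j$ and $\langle\theta,H^{1/2}GH^{1/2}\theta\rangle\le5\cdot2^{-j}$ for all $\theta\in\Theta$. Here $C_1\ge1$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Let $P_i$ be the orthogonal projection onto the span of $H^{1/2}(\Theta_0\cup\dots\cup\Theta_i)$, and let $P_{-1}=0$. Its rank is at most $2\kappa2^i$, and $|(I-P_i)H^{1/2}\theta|^2\le2^{-i}$. Take
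\[
G=I-P_j+\sum_{i=0}^j4^{i-j}(P_i-P_{i-1}).
\]
Then $-\log\det G\le\sum_{i\le j}2\kappa2^i(j-i)\log4\lesssim2^j$, and the quadratic form is at most $2^{-j}+\sum_{i\le j}4^{i-j}2^{1-i}\le5\cdot2^{-j}$.
\end{proof}

\begin{lemma}\label{lem-global}
There is a cubic system for $V$ in $V$ of norm at most $C$ such that $\|M_\sigma(\theta)\|_\HS^2\lesssim\log(2m)$ for all $\theta\in\Theta$ and $\sigma\in[-1,1]^V$.
\end{lemma}

\begin{proof}
{\sc Step 1.} Given $h$ and $j$, take $G$ from Lemma \ref{lem-G} and set $R=H^{-1/2}(HGH)^{1/2}H^{-1/2}$. The square root is operator monotone, so $0<R\le I$. Also $RHR=H^{1/2}GH^{1/2}$ and $\det R=(\det G)^{1/2}$. Since $\tr(I-R)\le-\log\det R$, the matrix $Q=I-R$ satisfies
\begin{equation}\label{Qh}
0\le Q\le I,\qquad\tr Q\le C_12^j,\qquad\sum_xh(x)(\theta-Q\theta)(x)^2\le5\cdot2^{-j}\quad(\theta\in\Theta).
\end{equation}

{\sc Step 2.} Let $J=\lceil\log_2m\rceil$, $Q_{-1}=0$ and $Q_J=I$. Let $\mathcal Q$ be the compact convex set of tuples $(Q_0,\dots,Q_{J-1})$ of symmetric matrices with $0\le Q_j\le I$ and $\tr Q_j\le C_12^j$. For such a tuple and $0\le j\le J$, define
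\[
A_j=\sum_{i=0}^J2^{(j-i)/2}Q_i,\qquad D_j=A_j+A_j^{-1},\qquad b_j(x)=(Q_jD_jQ_j+Q_{j-1}D_jQ_{j-1})_{xx}.
\]
These depend continuously on the tuple. Because $A_j=2^{j/2}A_0$, summing a geometric series for each eigenvalue of $A_0$ gives
\begin{equation}\label{sumD}
\sum_jD_j^{-1}\le\sum_jD_j^{-1/2}\le CI .
\end{equation}
Let $Q$ be $Q_j$ or $Q_{j-1}$. From $Q\le A_j$ we get $\tr(QA_j^{-1}Q)\le\tr Q$. Also $\tr(QA_jQ)\le\sum_i2^{(j-i)/2}C_12^{\min(i,j)}$. Hence $\sum_xb_j(x)\lesssim2^j$.

Associate with the tuple the set of all $(Q'_j)\in\mathcal Q$ such that
\begin{equation}\label{fixed}
\sum_x(b_j+b_{j+1})(x)\,(\theta-Q'_j\theta)(x)^2\le C_2\qquad(\theta\in\Theta,\ 0\le j<J).
\end{equation}
For a large enough constant $C_2$ this set is nonempty, by \eqref{Qh} with $h$ proportional to $b_j+b_{j+1}+1/m$. It is convex, and the correspondence has a closed graph. By Kakutani's fixed point theorem, some tuple satisfies \eqref{fixed} with $Q'_j=Q_j$. For this tuple, $r_j=(Q_j-Q_{j-1})\theta$ satisfies
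\[
\sum_xb_j(x)r_j(x)^2\lesssim1\qquad(0\le j\le J).
\]
For $j=0$ we have also used $|\theta(x)|\le1$ and $\sum_xb_0(x)\lesssim1$.

{\sc Step 3.} Use the chain $Q_{-1},\dots,Q_J$, and let $M_j$ be the matrix \eqref{link} for the pair $(Q_{j-1},Q_j)$. By convexity, $(Q_{(u)}D_jQ_{(u)})_{xx}\le b_j(x)$. As $\|Q_{(u)}\|_\op\le1$, it follows that
\[
\|M_jD_j^{1/2}\|_\HS^2\le9\sum_xr_j(x)^2b_j(x)\lesssim1 .
\]
Thus $M_j^2\le CD_j^{-1}$, and operator monotonicity gives $\pm M_j\le CD_j^{-1/2}$. By \eqref{sumD}, $\|\sum_jM_j\|_\op\lesssim1$. Finally,
\[
\Big\|\sum_jM_j\Big\|_\HS^2\le\Big\|\sum_jD_j^{-1}\Big\|_\op\sum_j\|M_jD_j^{1/2}\|_\HS^2\lesssim J+1 .\qedhere
\]
\end{proof}

We next look for a large set $B$ which has a cubic system in itself with bounded norm and bounded variance. Discarding points may spoil the system for those that remain. To control this effect, we first construct systems adapted to an arbitrary total order $\preceq$ on $V$. A matrix $Q$ is \emph{triangular} if $Q_{xy}=0$ unless $x\preceq y$.

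\begin{lemma}\label{lem-tri}
For every $L\ge2$ there are a set $F_L\subset V$ with $|V\setminus F_L|\le m/L$ and a triangular matrix $Q$ such that, for all $x\in V$ and $\theta\in\Theta$,
\[
\|Q\|_\op\le4,\qquad|Q^*e_x|^2\lesssim\frac1L,\qquad|Q\theta(x)|\lesssim1,\qquad\sum_{y\in F_L}(\theta-Q\theta)(y)^2\lesssim L\log L .
\]
If $L\ge m$, one can take $Q=0$ and $F_L=V$.
\end{lemma}

\begin{proof}
{\sc Step 1.} Let $E\subset V$ have $k$ points. We claim that there is a triangular matrix $R$ on $\RR^E$ with $\|R\|_\op\le1$ and $|R\theta|^2\le10L$, such that for at least $3k/4$ points $x\in E$ the row $q_x=(I-R)^*e_x$ satisfies
\begin{equation}\label{served}
|q_x|^2\lesssim1/L,\qquad\sup_\theta|\langle q_x,\theta\rangle|\lesssim1 .
\end{equation}
We call these points \emph{served}.

If $k\le L$, take $R=I$. Otherwise choose $j$ with $2^j\le k/L<2^{j+1}$, and apply Lemma \ref{lem-G} on $E$ with $h$ uniform. Let $G=R^*R$ be the Cholesky factorization, with $R$ triangular and $R_{xx}>0$. Then $\|R\|_\op\le1$, $|R\theta|^2\le5k2^{-j}\le10L$, and
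\[
\|I-R\|_\HS^2\le2\sum_x(1-R_{xx})\le-\log\det G\lesssim k/L .
\]
Let $P'$ be the orthogonal projection onto the span of $R\Theta_j$; its rank is at most $\kappa k/L$. By Markov's inequality, $|q_x|^2+|P'e_x|^2\lesssim1/L$ for at least $3k/4$ points $x$. Given $\theta$, choose $\theta'\in\Theta_j$ with $|\theta-\theta'|^2\le2L$. At these points
\[
\langle q_x,\theta\rangle=\langle q_x,\theta-\theta'\rangle+\theta'(x)-\langle P'e_x,R\theta'\rangle
\]
is bounded, which proves the claim.

{\sc Step 2.} Perform $t=\lceil6\log_2L\rceil$ rounds. In each round, partition $V$ according to the number $\nu(x)$ of earlier rounds in which $x$ was served, and apply Step 1 to each of the at most $t$ classes. The rows of the served points, with zero rows elsewhere, form a triangular matrix of operator norm at most $2$. The sum of $(\theta(x)-\langle q_x,\theta\rangle)^2$ over the served points is at most $10tL$.

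Each round multiplies $\sum_x2^{-\nu(x)}$ by at most $5/8$. Let $F_L$ be the set of points served at least $t/2$ times in all. Then
\[
|V\setminus F_L|\le m(5/8)^t2^{t/2}=m(25/32)^{t/2}\le m/L .
\]
For $x\in F_L$, define row $x$ of $Q$ as the average of $q_x$ over the rounds in which $x$ was served. Let the other rows be zero. Then $Q$ is the average of the $t$ matrices above, multiplied on the left by a diagonal matrix with entries in $[0,2]$. So $\|Q\|_\op\le4$. The bounds \eqref{served} survive averaging, and by Jensen's inequality the last sum in the statement is at most $20tL$.
\end{proof}

\begin{lemma}\label{lem-causal}
For every total order on $V$ there are a set $F$ with $|V\setminus F|\le m/4$ and a cubic system for $F$ in $V$, of norm and variance at most $C_3=C_3(\kappa)$, with the following property. Each $M_x(\phi)$ depends only on the restriction of $\phi$ to $\{y\succeq x\}$, and its entries vanish outside $\{y\succeq x\}^2$.
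\end{lemma}

\begin{proof}
Let $L_0=1$, let $L_1$ be a large constant, and let $L_{l+1}=L_l^{3/2}$ for $l\ge1$. Put $Q_0=I$. For $l\ge1$, let $Q_l$ be the matrix of Lemma \ref{lem-tri} with $L=L_l$. Stop at the first $l\ge1$ with $L_l\ge m$, for which $Q_l=0$. Let $F$ be the set of $x\in\bigcap_{l\ge1}F_{L_l}$ such that
\begin{equation}\label{orth}
|Q_{i'}Q_i^*e_x|^2\le L_{i'}^{-1/2}\qquad\text{for all }0\le i<i' .
\end{equation}
Since $\|Q_{i'}Q_i^*\|_\HS^2\le16\|Q_{i'}\|_\HS^2\lesssim m/L_{i'}$, we have $|V\setminus F|\lesssim m\sum_{l\ge1}lL_l^{-1/2}$. Hence $|V\setminus F|\le m/4$ if $L_1$ is large enough.

Define $M_x=\sum_lM_x^{Q_{l+1},Q_l}$. The support property holds because the $Q_l$ are triangular. The vector $r_l=\bone_F(Q_l-Q_{l+1})\theta$ has bounded coordinates, and $|r_l|^2\lesssim L_{l+1}\log L_{l+1}$. The rows of $Q_l$ and $Q_{l+1}$ have squared norm at most $C/L_l$. Therefore
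\[
\Big(\sum_{x\in F}\|M_x(\theta)\|_\HS^2\Big)^{1/2}\lesssim\sum_l\frac{|r_l|}{L_l}\lesssim1 .
\]
Let $M_l$ be the matrix \eqref{link} for the pair $(Q_{l+1},Q_l)$. Then $\|M_l\|_\op\lesssim1$. If $l'\ge l+7$, then $L_{l+1}\le L_{l'}^{1/8}$, and \eqref{orth} gives
\[
\|M_lM_{l'}\|_\op\lesssim\max_{i\in\{l,l+1\},\ i'\in\{l',l'+1\}}\|\diag(r_l)Q_iQ_{i'}^*\|_\HS\le|r_l|\,L_{l'}^{-1/4}\lesssim L_{l'}^{-1/8}.
\]
By the Cotlar--Stein lemma for symmetric matrices, $\|\sum_lM_l\|_\op\le\sup_l\sum_{l'}\|M_lM_{l'}\|_\op^{1/2}\lesssim1$.
\end{proof}

\begin{lemma}\label{lem-self}
There are a set $B\subset V$ with $|B|\ge m/2$ and a cubic system for $B$ in $B$ of norm and variance at most $4C_3$.
\end{lemma}

\begin{proof}
Call $F\subset B$ \emph{feasible in $B$} if it has a cubic system in $B$ of norm and variance at most $C_3$. An \emph{obstruction} for $B$ is a probability $\alpha$ on $B$ such that $\alpha(F)<1/2$ for every $F$ feasible in $B$.

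Suppose that $B$ has no obstruction. By the minimax theorem there is a random feasible set $F$, with system $M^F$, such that $\P(x\in F)\ge1/2$ for every $x\in B$. Then $M_x=\E[M^F_x\mid x\in F]$ is a system for $B$ in $B$, of norm at most $2C_3$ and variance at most $4C_3$. So it suffices to find a large set with no obstruction.

Start with $B=V$ and the zero measure $a$ on $V$. While $B$ has an obstruction $\alpha$, add to $a$ the largest multiple of $\alpha$ which keeps $a(x)\le1$ for all $x$, and remove from $B$ one point at which $a(x)=1$. When the process stops, order $V$ by time of removal, with the remaining points last. Let $F$ be given by Lemma \ref{lem-causal} for this order.

At each stage, the current set $B$ was a final segment of the order. Hence $F\cap B$ was feasible in $B$, and the obstruction used at that stage gave $F$ mass less than $1/2$. Summing over the stages gives $a(F)\le a(V)/2$. The number of removed points is therefore at most
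\[
a(V)\le2a(V\setminus F)\le2|V\setminus F|\le m/2 .\qedhere
\]
\end{proof}

\subsection{Two transport steps}
Put $\epsilon=1/204$, $\gamma=3\epsilon$ and $\omega=1-\epsilon$. Let $\xi'$ have i.i.d. centered coordinates with variance $\epsilon$ and the same third moment $\mu_3$ as those of $\xi$. Specifically, let them take as values the two roots of $t^2-(\mu_3/\epsilon)t-\epsilon$. The values of $\xi$ and $\xi'$ are bounded, and their probabilities are bounded below, by absolute constants. In each sum in the next lemma the terms are independent, and $g,g'$ are standard Gaussian vectors.

\begin{lemma}\label{lem-flow}
{\rm(i)} Suppose that $B$ has a cubic system in $B$ of norm and variance at most $4C_3$. Then the vectors $\xi+\sqrt\gamma\,g$ and $\xi'+\sqrt{\gamma+\omega}\,g'$ in $\RR^B$ can be coupled so that their difference $\sE$ satisfies $\sup_\theta\E e^{c|\langle\sE,\theta\rangle|}\le C$.

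{\rm(ii)} The vectors $\xi'+\sqrt\omega\,g$ and $g'$ in $\RR^V$ can be coupled so that their difference satisfies $\sup_\theta\E e^{c|\langle\sE,\theta\rangle|}\le(2m)^C$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let
\[
Y_t=\alpha_t\xi+\beta_t\xi'+s_tg,\qquad X_t=Y_t+\sqrt\epsilon\,\zeta,
\]
where $\zeta$ is an independent standard Gaussian vector. In case (i), take $(\alpha_t,\beta_t)=(1-t,t)/((1-t)^3+t^3)^{1/3}$. In case (ii), take $(\alpha_t,\beta_t)=(0,1-t)$. Choose $s_t\ge0$ so that the coordinates of $X_t$ have constant variance, equal to $1+\gamma$ in case (i) and to $1$ in case (ii). Then $s_t^2\ge\epsilon$, and $X_0,X_1$ have the two laws to be coupled.

{\sc Step 1.} We first work with one coordinate and a smooth function $f$ with bounded derivatives. The functional $f\mapsto\E[\xi f'(\xi)-f''(\xi)]$ vanishes on quadratic polynomials. By Taylor's formula it equals $\int k(u)f'''(u)du$, where $k$ is bounded and supported on the convex hull of the values of $\xi$. Taking $f(u)=u^3/6$ shows that $\int k=\mu_3/2$. Differentiating in $\alpha$, with $s$ adjusted to keep the variance fixed, we get
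\[
\partial_\alpha\E f(Y)=\E[\xi f'(Y)-\alpha f''(Y)]=\alpha^2\int k(u)\,\E f'''(\alpha u+\beta\xi'+sg)\,du .
\]
Let $\rho_u$ be the density of the law of $\alpha u+sg$ with respect to that of $\alpha\xi+sg$. For $u$ in the support of $k$, the function $\rho_u$ is uniformly bounded. Indeed, $e^{\alpha uy/s^2}$ is at most its value at one of the two extreme atoms of $\xi$, and $s^2\ge\epsilon$. So the last display equals $\alpha^2\E[\tau f'''(Y)]$, where $\tau=\int k(u)\rho_u(\alpha\xi+sg)du$ is bounded and has mean $\mu_3/2$. The same argument applies to $\xi'$.

Returning to vectors, we obtain for smooth compactly supported $f$
\begin{equation}\label{third}
\frac d{dt}\E f(X_t)=\E\sum_x\sigma_t(x)\,\partial_x^3f(X_t).
\end{equation}
Here the $\sigma_t(x)$ are i.i.d., bounded by a constant, and independent of $\zeta$. Their mean is $\frac{\mu_3}6\frac d{dt}(\alpha_t^3+\beta_t^3)$, which is zero in case (i).

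{\sc Step 2.} Use the given cubic system in case (i), and that of Lemma \ref{lem-global} in case (ii). Since their symbols agree,
\[
\sum_x\sigma(x)\partial_x^3=\sum_{y,y',y''}M_\sigma(e_y)_{y'y''}\,\partial_y\partial_{y'}\partial_{y''}.
\]
Two Gaussian integrations by parts in $\zeta$ turn the right side of \eqref{third} into $\E\langle\nabla f(X_t),w_t\rangle$, where the random vector $w_t$ is defined by
\[
\langle w_t,\phi\rangle=\epsilon^{-1}\big(\langle\zeta,M_{\sigma_t}(\phi)\zeta\rangle-\tr M_{\sigma_t}(\phi)\big).
\]
The operator norm of $M_{\sigma_t}(\theta)$ is bounded. Diagonalizing this matrix, we get for small $c$
\[
\E e^{c|\langle w_t,\theta\rangle|}\le2\,\E\exp\big(2c^2\epsilon^{-2}\|M_{\sigma_t}(\theta)\|_\HS^2\big).
\]
In case (ii) this is at most $(2m)^C$. In case (i), each entry of $M_{\sigma_t}(\theta)$ is a sum of independent bounded centered variables, hence sub-Gaussian. The variance parameters of the entries add up to at most $C\sum_x\|M_x(\theta)\|_\HS^2\le C$. By Jensen's inequality over the entries, the right side is bounded for small $c$.

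{\sc Step 3.} The laws of the $X_t$ solve the continuity equation with the square integrable velocity field $b_t$ given by $b_t(X_t)=\E[w_t\mid X_t]$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous path $(X'_t)$ with the same one-time laws as $(X_t)$ and with $\dot X'_t=b_t(X'_t)$. Jensen's inequality gives
\[
\E e^{c|\langle X'_1-X'_0,\theta\rangle|}\le\int_0^1\E e^{c|\langle w_t,\theta\rangle|}dt .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop-mult}}
We write $I_B$ for the coordinate projection onto $\RR^B$.

\smallskip
{\sc Step 1: the blocks.} We claim that every nonempty $V'\subset V$ contains a set $B$ satisfying the hypothesis of Lemma \ref{lem-flow}(i), with $|B|\ge|V'|/32$, for which there is an orthogonal projection $N$ of $\RR^{V'}$ such that
\begin{equation}\label{span}
\sup_\theta|N\theta|^2\le C,\qquad N+I_{V'\setminus B}\ge I_{V'}/17 .
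\end{equation}
Let $k=|V'|$. If $k<\max(2\kappa,8)$, take $N=I_{V'}$ and use Lemma \ref{lem-self}. Otherwise choose $j$ with $\kappa2^j\le k/2<\kappa2^{j+1}$. Let $N$ project onto the orthogonal complement of $\Theta_j$, for the uniform probability on $V'$. Then $|N\theta|^2\le4\kappa$ and $\|N\|_\HS^2\ge k/2$.

The restricted invertibility theorem of \cite{SS} states that for a $k\times k$ matrix $N$ and $0<\delta<1$, there is a set $E$ of at least $\lfloor\delta^2\|N\|_\HS^2/\|N\|_\op^2\rfloor$ coordinates such that $|N\phi|^2\ge(1-\delta)^2k^{-1}\|N\|_\HS^2|\phi|^2$ for all $\phi\in\RR^E$. With $\delta=1/2$ we get $|E|\ge k/16$ and $|N\phi|^2\ge|\phi|^2/8$ on $\RR^E$. For a general $\phi$, this implies $|\phi|^2\le16|N\phi|^2+17|I_{V'\setminus E}\phi|^2$. Applying Lemma \ref{lem-self} to $E$ gives $B\subset E$, and proves the claim.

Removing such blocks one after another, we obtain $V=V_K\supset\dots\supset V_0=\emptyset$ with $K\lesssim\log(2m)$. The blocks $B_k=V_k\setminus V_{k-1}$ come with projections $N_k$ satisfying \eqref{span} in $V_k$.

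\smallskip
{\sc Step 2: a Markov chain of Gaussian vectors.} We construct centered Gaussian vectors $W_k$ with covariance $\sum_{l\le k}(N_l+\frac\omega2I_{B_l})$, starting from $W_0=0$. Each operation below uses fresh randomness and only the variables named in it.
\begin{enumerate}
\item[(a)] Add to $W_{k-1}$ an independent Gaussian vector $\zeta_k$ of covariance $N_k$. By \eqref{span}, the sum has covariance at least $\frac14(N_k+I_{V_{k-1}})\ge\gamma I_{B_k}$.
\item[(b)] Split this sum as $U+W'$, with independent centered Gaussian terms, where $U$ has covariance $\gamma I_{B_k}$.
\item[(c)] Draw the restriction $\xi_k$ of $\xi$ to $B_k$. Given $\xi_k+U$, use Lemma \ref{lem-flow}(i) to draw $\xi'_k$ and $U'$, independent of each other, where $\xi'_k$ is a copy of $\xi'$ on $B_k$ and $U'$ is Gaussian with covariance $(\gamma+\omega)I_{B_k}$. Put $\sE_k=\xi_k+U-\xi'_k-U'$.
\item[(d)] Split $U'$ as $U''+O_k$, with independent centered Gaussian terms, where $O_k$ has covariance $\frac\omega2I_{B_k}$. Put $W_k=W'+U''$.
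\end{enumerate}
The variables produced in (c) and (d) are independent of $W'$, and later steps depend on the past only through $W_k$. By induction, $\xi'_1,O_1,\dots,\xi'_k,O_k,W_k$ are independent. Adding up the steps gives
\[
\xi+\sum_k\zeta_k=\xi'+\Big(W_K+\sum_kO_k\Big)+\sum_k\sE_k .
\]
The vector in parentheses is Gaussian, independent of $\xi'$, and has covariance $\omega I+\sum_kN_k$. Split it as $\sqrt\omega g+\zeta'$, with independent terms, where $\zeta'$ has covariance $\sum_kN_k$. Then
\begin{equation}\label{stage1}
\xi-\xi'-\sqrt\omega g=\sum_k\sE_k+\zeta'-\sum_k\zeta_k .
\end{equation}
Tested against $\theta$, each of the last two terms is Gaussian with variance at most $CK$.

\smallskip
{\sc Step 3: adding the errors.} Fix $\theta$ and let $f_k=e^{c|\langle\sE_k,\theta\rangle|}$, with $c$ so small that $\|f_k\|_{L^{10}}\le C$. Define
\[
\Phi_k(W_k)=\E\Big[\prod_{l>k}f_l\,\Big|\,W_k\Big],\qquad\Psi(w,U')=\E[\Phi_k(w+U'')\mid U'].
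\]
On $B_k$, the vectors $U'$ and $U''$ have coordinatewise correlation $\rho$, with $\rho^2=(\gamma+\omega/2)/(\gamma+\omega)\le2/3$. Nelson's inequality \cite{Nelson} says that conditional expectation given $U'$ is a contraction from $L^2(U'')$ to $L^q(U')$ when $q\le1+\rho^{-2}$. We use it with $q=5/2$. By H\"older's inequality, for each $w$,
\[
\|f_k\Psi(w,U')\|_{L^2}\le\|f_k\|_{L^{10}}\|\Psi(w,U')\|_{L^{5/2}}\le C\|\Phi_k(w+U'')\|_{L^2}.
\]
Now $\Phi_{k-1}(W_{k-1})=\E[f_k\Psi(W',U')\mid W_{k-1}]$, and $W'$ is independent of $(f_k,U',U'')$. Squaring the last inequality and integrating over the law of $W'$ gives
\[
\|\Phi_{k-1}(W_{k-1})\|_{L^2}\le C\|\Phi_k(W_k)\|_{L^2}.
\]
Hence $\E\prod_kf_k\le C^K\le(2m)^C$.

\smallskip
{\sc Step 4.} Combine \eqref{stage1} with Lemma \ref{lem-flow}(ii) and H\"older's inequality. This couples $\xi$ with a standard Gaussian vector $g'$ so that $\sup_\theta\E e^{c|\langle\xi-g',\theta\rangle|}\le(2m)^C$. By regularity, $\Theta$ has a Euclidean $1/m$-net with at most $2\kappa m^3$ elements. The supremum over $\Theta$ exceeds the maximum over this net by at most $|\xi-g'|/m$, which has bounded exponential moments. Summing over the net completes the proof. \hfill$\Box$

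\section{Proofs of the approximations for the driving noise}\label{sec-noise}

\subsection{Proof of Theorem \ref{thm-PRM}}
The couplings of two given laws on $\RR^\Theta$ form a weakly compact set, and the expectation to be bounded is lower semicontinuous. So we may assume that $\Theta$ is finite.

For $r\ge0$, let $N_r$ be a PRM with mean $2^r\mu$, whose atoms $y$ carry independent fair signs $\varepsilon_y$. Put $s_r^2=2^{-r}(1-2^{-r})$ and
\[
X_r(\theta)=2^{-r}\widetilde N_r(\theta)+s_r\sum_{y\in N_r}\varepsilon_y\theta(y).
\]
Then $X_0=\widetilde N$. Each $X_r$ has the covariance of $W_\mu$, and its jumps are of size $O(2^{-r/2})$. So $X_r$ converges in law to $W_\mu$.

Realize $N_r$ by keeping the atoms of $N_{r+1}$ according to independent fair indicators $\beta_y$. Then
\[
X_r(\theta)=2^{-r-1}\widetilde N_{r+1}(\theta)+\sum_{y\in N_{r+1}}\eta_y\theta(y),\qquad\eta_y=\beta_y(2^{-r}+s_r\varepsilon_y)-2^{-r-1}.
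\]
The $\eta_y$ are i.i.d. and centered, their variance is $s_{r+1}^2$, and each of their values has probability at least $1/4$. Given $N_{r+1}$, apply Proposition \ref{prop-mult} on its set of atoms, once to $\eta/s_{r+1}$ and once to a vector of fair signs, with the same Gaussian vector. This couples $X_r$ and $X_{r+1}$ so that
\[
\log\E\exp\Big(\frac c{s_{r+1}}\max_\theta|X_r(\theta)-X_{r+1}(\theta)|\Big)\lesssim r+\log(2+|\mu|).
\]
Glue these couplings and apply H\"older's inequality with weights proportional to $s_{r+1}$. Since $\sum_r(r+1)s_{r+1}<\infty$, we obtain the required bound for $X_0-X_r$, uniformly in $r$. A weak limit as $r\to\infty$ completes the proof. \hfill$\Box$

\subsection{A construction in layers}\label{sec-layers}
Let $\theta_t=(\theta_{a,t})_{0\le a\le d}$, $t\in[0,T]$, be measurable functions of $(s,z)$ with values in $[-1,1]^{d+1}$. We call this family \emph{admissible} if, for each $(s,z)$, the path $t\mapsto\theta_t(s,z)$ is c\`adl\`ag and satisfies \eqref{2var} with $4v$ in place of $v$. An admissible family is regular, by Lemma \ref{lem-max}. For a PRM $\Pi$ with mean $ds\,P(dz)\,du$ and a white noise $W$ with control measure $ds\,P(dz)$, write
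\[
\tPi[L](t)=\int\theta_t(s,z)\bone(u\le L(s))\,\tPi(ds,dz,du),\qquad W[g](t)=\int\theta_t(s,z)g(s)\,W(ds,dz).
\]

Fix a constant $b$, and let $n\ge3$ and $\log n\le x\le n$. Let $\sA$ be a measurable map from c\`adl\`ag paths in $\RR^{d+1}$ to functions $[0,T]\to[0,bn]$, such that $\|\sA y-\sA y'\|\le b\|y-y'\|$. Let $y,y'$ be random paths, measurable with respect to a $\sigma$-field $\sG_0$. We will approximately solve $L=\sA(y+\tPi[L])$, together with a Gaussian version of this equation.

With $C_*\ge1$ a constant to be chosen, put
\[
\delta_*=C_*^2x,\qquad\delta_0=\max(4bn,16\delta_*),\qquad\delta_k=\sqrt{\delta_*\delta_{k-1}},
\]
and let $K$ be the last index with $\delta_{K-1}\ge16\delta_*$. Then $\delta_k\le\delta_{k-1}/4$ for $k\le K$, and $4\delta_*\le\delta_K<16\delta_*$. Also $K\lesssim1+\log\log n$, so
\begin{equation}\label{deltas}
\sum_{k=1}^K\sqrt{x/\delta_k}\lesssim1,\qquad\sum_{k=1}^K\log(2+\delta_{k-1})\lesssim K\log(2x)+\log n\lesssim x .
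\end{equation}

For $a\ge0$ let $\chi_k(a)=((a-\delta_k)^+)^2/a$, with $\chi_k(0)=0$. This function is $1$-Lipschitz, its square root is $\delta_k^{-1/2}$-Lipschitz, and $a-2\delta_k\le\chi_k(a)\le(a-\delta_k)^+$. For $a,a'\ge0$, let $\tilde a$ be the point nearest to $a'$ with $|\tilde a-a|\le\delta_{k-1}/4$, and define
\[
\gamma_k(a,a')=\big(\chi_k(\tilde a)-\chi_{k-1}(a)\big)^{1/2}.
\]
If $a\le\delta_{k-1}$, then $\gamma_k=\sqrt{\chi_k(\tilde a)}$. If $a\ge\delta_{k-1}$, then $\gamma_k^2\ge\delta_{k-1}/4\ge\delta_k$. It follows that $\gamma_k$ is well defined and is $2\delta_k^{-1/2}$-Lipschitz for the maximum norm. Moreover $\gamma_k^2\le3\delta_{k-1}$.

Start from $Y_0=y$, $Y'_0=y'$ and $a_0=a'_0=0$. For $k=1,\dots,K$, set
\begin{equation}\label{layers}
\begin{aligned}
a_k&=\sA Y_{k-1},&\Lambda_k&=\gamma_k(a_{k-1},a_k)^2,&Y_k&=Y_{k-1}+\tPi_k[\Lambda_k],\\
a'_k&=\sA Y'_{k-1},&g_k&=\gamma_k(a'_{k-1},a'_k),&Y'_k&=Y'_{k-1}+W_k[g_k].
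\end{aligned}
\end{equation}
Here $\Pi_k$ is a PRM and $W_k$ a white noise. Each is independent of the $\sigma$-field $\sG_{k-1}$ generated by $\sG_0$ and the earlier steps. Given $\sG_{k-1}$, they are coupled by Theorem \ref{thm-PRM}, applied to $\mu=\Lambda_k(s)\,ds\,P(dz)$ and a countable dense set of times containing $T$. Thus
\begin{equation}\label{Dk}
\E[e^{cD_k}\mid\sG_{k-1}]\le(2+3T\delta_{k-1})^C,\qquad D_k=\big\|\tPi_k[\Lambda_k]-W_k[\sqrt{\Lambda_k}]\big\| .
\end{equation}
The couplings of the two processes which satisfy \eqref{Dk} form a nonempty compact set, so one can be selected measurably \cite[Theorem 18.18]{Kechris}.

Let $L_k=\Lambda_1+\dots+\Lambda_k$, $L=L_K$ and $g=(\sum_kg_k^2)^{1/2}$. Form a point measure $\Pi$ by placing the part of $\Pi_k$ below $\Lambda_k$ between the heights $L_{k-1}$ and $L_k$, and an independent PRM above $L$. By backward induction on $k$, the part of $\Pi$ above $L_{k-1}$, shifted down, is a PRM independent of $\sG_{k-1}$. So $\Pi$ is a PRM with mean $ds\,P(dz)\,du$, independent of $\sG_0$, and $Y_K=y+\tPi[L]$. The $W_k$ are independent of each other and of $\sG_0$, and $g\lesssim\sqrt n$.

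\begin{lemma}\label{lem-layers}
For a suitable constant $C_*$, the following bounds hold at level $x$, with $E=x+\|y-y'\|$:
\begin{align}
\big\|L-\sA(y+\tPi[L])\big\|&\lesssim x,&\big\|\tPi[L]\big\|&\lesssim\sqrt{nx},\label{lay1}\\
\Big\|\tPi[L]-\sum_kW_k[g_k]\Big\|&\lesssim E,&\big\|\sqrt L-g\big\|&\lesssim E/\sqrt x .\label{lay2}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-max}(ii) given $\sG_{k-1}$, with $4x$ in place of $x$. At level $x$, for all $k$,
\[
\|\tPi_k[\Lambda_k]\|\le C'\sqrt{\delta_{k-1}x}=C'\delta_k/C_*,
\]
where $C'\ge1$ does not depend on $C_*$. Choose $C_*\ge4bC'$ and put $a_{K+1}=\sA Y_K$. Then $\|a_{k+1}-a_k\|\le\delta_k/4$ for $1\le k\le K$. The same holds for $k=0$, by the choice of $\delta_0$. So the truncation in $\gamma_k(a_{k-1},a_k)$ is never active, and the sum defining $L$ telescopes to $\chi_K(a_K)$. Hence $\|L-a_{K+1}\|\le3\delta_K\lesssim x$. Summing the last display over $k$ gives the second bound in \eqref{lay1}.

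By \eqref{Dk} and \eqref{deltas}, $\E\exp(c\sum_kD_k)\le e^{Cx}$. So $\sum_kD_k\lesssim x$ at level $x$. Let $E_k=\max_{j\le k}\|Y_j-Y'_j\|$. The Lipschitz properties of $\sA$ and $\gamma_k$ give
\begin{equation}\label{gdiff}
\|\sqrt{\Lambda_k}-g_k\|\le2bE_{k-1}/\sqrt{\delta_k}.
\end{equation}
The function $\sqrt{\Lambda_k}-g_k$ is $\sG_{k-1}$-measurable. By Lemma \ref{lem-max}(iii), with $2x$ in place of $x$, we have at level $x$, for all $k$,
\[
E_k\le E_{k-1}+D_k+C\sqrt{x/\delta_k}\,E_{k-1}.
\]
By \eqref{deltas}, $E_K\lesssim E_0+\sum_kD_k\lesssim E$. This is the first bound in \eqref{lay2}. The second follows from \eqref{gdiff} and the triangle inequality in $\RR^K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-iid}}
We may take $T=1$. Let $P$ be the law of $Z^1$. The family $\theta_{0,t}\equiv1$, $\theta_{a,t}(s,z)=z_a(t)-\E Z^1_a(t)$ for $a\ge1$, is admissible. The last $d$ coordinates of $W[1]$ have the law of $B$. So $\|B\|\lesssim\sqrt x$ at level $x$, by Lemma \ref{lem-max}(iii).

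By Lemma \ref{lem-merge}, it suffices to find, for each $x\ge\log(3n)$, a coupling whose error is at most $Cx$ at level $x$. If $n\le C''x$, for any fixed $C''$, every coupling will do. So suppose that $n/x$ is large.

Run the construction \eqref{layers} with $y=y'=0$, letting $\sA y$ be the constant function $n-y_0(0)$, truncated to $[0,2n]$. Then $L$ and the $g_k$ are constant in time. The number of atoms of $\Pi$ below $L$ is $\nu=L+\tPi[L]_0$. By \eqref{lay1}, at level $x$, the truncation in $\sA(\tPi[L])$ is inactive, $|\nu-n|\lesssim x$, and $|\sqrt L-\sqrt n|\lesssim\sqrt x$.

Let $Z^1,Z^2,\dots$ be the marks of the atoms of $\Pi$, in increasing order of height. They are i.i.d. with law $P$. The last $d$ coordinates of $\tPi[L]$ equal $\sum_{j\le\nu}(Z^j-\E Z^j)$, which is within $|\nu-n|$ of the sum of the first $n$ terms.

Write $W_k[1]=(\zeta_k,B_k)$, where $\zeta_k$ is the coordinate $0$. The $B_k$ are independent copies of $B$. They are independent of the $\zeta_k$, because the functions $\theta_{a,t}$ with $a\ge1$ are centered. The $g_k$ are functions of $\zeta_1,\dots,\zeta_K$ alone. Hence $\sum_kg_kB_k=gB$, for a process $B$ with the required law. By \eqref{lay2}, at level $x$, the sum of $\nu$ terms is within $Cx$ of $gB$, and $\|(g-\sqrt n)B\|\lesssim x$. \hfill$\Box$

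\section{Proof of the strong approximation for the epidemic}\label{sec-upper}

In this section we prove Theorem \ref{thm-main}. We use the admissible family $\theta_t(s,z)=z(t-s)\bone(s\le t)$.

Let $[r]$ denote the truncation of $r$ to $[0,1]$, and let $\varphi(w)=\lambda[1-w_1][w_2]$. This function is bounded and Lipschitz. So for every c\`adl\`ag path $y$, the equation
\[
X(t)=y(t)+n\int_0^t\bar z(t-s)\varphi(X(s)/n)\,ds
\]
has a unique solution. Put $\sA y(t)=n\varphi(X(t-)/n)$, with $X(0-)=X(0)$. Then $0\le\sA y\le\lambda n$. By Gronwall's inequality, $\sA$ is Lipschitz for the uniform norm on each interval $[0,t]$, with a constant depending only on $\lambda$ and $T$. If $y$ is adapted, then $\sA y$ is predictable. From now on, let $y=\sum_{l,j}Z^{l,j}$. Since $0\le X^n_2\le X^n_1\le n$, equation \eqref{Xn} gives
\begin{equation}\label{rep}
X^n(t)=y(t)+\tPi[\Ups^n](t)+\int_0^t\bar z(t-s)\Ups^n(s)ds,\qquad\Ups^n=\sA\big(y+\tPi[\Ups^n]\big).
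\end{equation}

Next solve \eqref{fluid} with $\bar\Ups=\varphi(\bar X)$. The function
\[
\bar U(t):=\bar S(t)+\bar A(t)=\pi_0+\sum_{l\ge1}\pi_l(1-\bar z^l_1(t))+\int_0^t(1-\bar z_1(t-s))\bar\Ups(s)ds
\]
is nonnegative and nondecreasing. On $[0,t]$ we have $\bar A'\le\lambda(\bar U(t)-\bar A)^+$, so $\bar A(t)\le(1-e^{-\lambda t})\bar U(t)$. Therefore
\begin{equation}\label{Sbar}
0\le\bar A\le\bar U\le e^{\lambda T}\bar S .
\end{equation}
In particular $0\le\bar X_2\le\bar X_1\le1$, and the truncations in $\varphi(\bar X)$ are inactive. So we have solved \eqref{fluid}. Uniqueness among bounded solutions follows from Gronwall's inequality.

By Lemma \ref{lem-max}(iii) and Gronwall's inequality, and because $|\hat\pi_l|\le2\sqrt{\Delta_n}$, we have
\begin{equation}\label{hatbound}
\|\hat Y\|+\|\hat X\|\lesssim\sqrt x\quad\text{at level $x$, for every }x\ge1+\Delta_n .
\end{equation}
Each $\hat X_a(t)$ has bounded variance. By Lemma \ref{lem-merge}, it now suffices to find, for each $x\ge\log n+\Delta_n$, a coupling whose error is at most $Cx$ at level $x$. If $x>n$, every coupling will do. This follows from \eqref{hatbound}, since $\|X^n\|\le n+A^n(T)$ and $A^n(T)$ is dominated by a Poisson variable of mean $\lambda nT$.

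So fix $x$ with $\log n+\Delta_n\le x\le n$. We begin with an estimate which does not depend on the coupling. It is expressed through square roots, so that no lower bound on $\bar\Ups$ is needed.

\begin{lemma}\label{lem-hell}
At level $x$, $\displaystyle\int_0^T\Big(\sqrt{\Ups^n(t)}-\sqrt{n\bar\Ups(t)}\Big)^2dt\lesssim x$.
\end{lemma}

\begin{proof}
Let $H(a,b)=(\sqrt a-\sqrt b)^2$. This function is convex and positively homogeneous, hence subadditive, and $\sqrt H$ is a metric. For $\eta>0$, the conditions $H(a,b)\lesssim\eta$ and $|a-b|\lesssim\sqrt{b\eta}+\eta$ are equivalent. Put
\[
h(t)=H(\Ups^n(t),n\bar\Ups(t)),\qquad\eta(t)=x+\int_0^th(s)ds .
\]

Fix $t$, and consider $X^n_2(t)$, $A^n(t)$ and $U^n(t):=S^n(t)+A^n(t)$. Each is a sum of terms in $[0,1]$, over the initial individuals and the new infections. For $U^n$, the terms are the values of $1-z_1$, together with $1$ for each initial susceptible. By Bernstein's inequality, the sum over the initial individuals is within $H$-distance $Cx$ of its mean, except with probability $Ce^{-3x}$.

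The sum over the new infections has a compensator of the form $\int_0^tf(t-s)\Ups^n(s)ds$, with $0\le f\le1$. This compensator is at most $\lambda nT$, and it bounds the predictable variation. Apply Bernstein's inequality for martingales on each event that the compensator lies in $[k-1,k]$, for $1\le k\le\lambda nT+1$. It shows that the sum is within $H$-distance $Cx$ of its compensator, except with probability $Cne^{-3x}$.

Call $t$ \emph{good} if all these estimates hold. By Fubini's theorem and Markov's inequality, at level $x$, the times which are not good have Lebesgue measure at most $1/n$. At a good time, subadditivity and $\Delta_n\le x$ give
\[
H(X^n_2,n\bar X_2)+H(A^n,n\bar A)+H(U^n,n\bar U)\lesssim\eta .
\]
By \eqref{Sbar}, it follows that $|S^n-n\bar S|\lesssim\sqrt{n\bar S\eta}+\eta$, that is, $H(S^n,n\bar S)\lesssim\eta$. Since $S^n\le n$ and $\bar X_2\le1$,
\[
\Big|\sqrt{S^nX^n_2/n}-\sqrt{n\bar S\bar X_2}\Big|\le\Big|\sqrt{X^n_2}-\sqrt{n\bar X_2}\Big|+\Big|\sqrt{S^n}-\sqrt{n\bar S}\Big| .
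\]
So $h\lesssim\eta$ at almost every good time, while $h\le\lambda n$ at all times. Hence $\eta(t)\le x+\lambda+C\int_0^t\eta(s)ds$, and Gronwall's inequality gives the result.
\end{proof}

We now construct the coupling. Couple each initial group with $B^l$ by Theorem \ref{thm-iid}, independently for different $l$. Let $\sG_0$ be generated by these variables, and put
\[
y'=\sum_{l=1}^p\big(n_l\bar z^l+\sqrt{n\pi_l}\,B^l\big).
\]
Since $|\sqrt{n_l}-\sqrt{n\pi_l}|\le\sqrt x$, we have $\|y-y'\|\lesssim x$ at level $x$. Run the construction of Section \ref{sec-layers} with $\sA$, $y$ and $y'$. Define the epidemic from the initial profiles and the resulting PRM $\Pi$.

\begin{lemma}\label{lem-true}
At level $x$, $\|\Ups^n-L\|\lesssim x$ and $\|\tPi[\Ups^n]-\tPi[L]\|\lesssim x$.
\end{lemma}

\begin{proof}
Use the filtration generated by $\sG_0$ and the restrictions of $\Pi$ to the time intervals $[0,t]$. By \eqref{layers} and induction, each $L_k$ is predictable, and so is $\Ups^n$. Let $\delta=C_4x$ with $C_4\ge1$, and define
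\[
f(s,u)=\big(\bone(u\le\Ups^n(s))-\bone(u\le L(s))\big)\,\bone\big(|\Ups^n(s)-L(s)|\le\delta\big).
\]
By Lemma \ref{lem-max}(ii), with $3x$ in place of $x$, we have $\|\int\theta f\,d\tPi\|\le C\sqrt{C_4}\,x$ at level $x$, with $C$ independent of $C_4$. Work on this event and on the event in \eqref{lay1}.

Suppose that $|\Ups^n-L|>\delta$ at some time, and let $\tau$ be the infimum of such times. Both $\Ups^n$ and $L$ are bounded. So for small $\varepsilon$, the time interval $[\tau,\tau+\varepsilon]$ contains at most one atom of $\Pi$ below $\max(\Ups^n,L)$, and the corresponding compensator is at most $1$. Hence
\[
\big|\tPi[\Ups^n]_a(t)-\tPi[L]_a(t)\big|\le C\sqrt{C_4}\,x+2\qquad\text{for all $a$ and all }t\le\min(\tau+\varepsilon,T).
\]
By \eqref{rep}, \eqref{lay1} and the Lipschitz property of $\sA$, it follows that $|\Ups^n-L|\le C\sqrt{C_4}\,x$ on the same interval. For large $C_4$ this is less than $\delta$, contradicting the definition of $\tau$. So $\|\Ups^n-L\|\le\delta$, and then $\tPi[\Ups^n]-\tPi[L]=\int\theta f\,d\tPi$.
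\end{proof}

\noindent\emph{Completing the proof of Theorem \ref{thm-main}.}
Now use the filtration generated by $\sG_0$ and the restrictions of $W_1,\dots,W_K$ to the time intervals $[0,t]$. By the second line of \eqref{layers}, the $g_k$ are predictable, and the Wiener integrals $W_k[g_k]$ coincide with It\^o integrals. Define
\[
W(ds,dz)=\sum_k\frac{g_k(s)}{g(s)}\,W_k(ds,dz),
\]
using $W_1$ at the times when $g(s)=0$. By L\'evy's characterization, $W$ is a white noise for this filtration, with control measure $ds\,P(dz)$, independent of $\sG_0$. Moreover $\sum_kW_k[g_k]=W[g]$. Define $\hat X$ from this $W$ and the $B^l$.

All the remaining estimates hold at level $x$. By \eqref{lay2} and Lemmas \ref{lem-hell} and \ref{lem-true},
\[
\int_0^T\Big(g-\sqrt{n\bar\Ups}\Big)^2ds\lesssim\int_0^T\Big((g-\sqrt L)^2+|L-\Ups^n|+\big(\sqrt{\Ups^n}-\sqrt{n\bar\Ups}\big)^2\Big)ds\lesssim x .
\]
Lemma \ref{lem-max}(iv) then gives $\|W[g]-\sqrt n\,W[\sqrt{\bar\Ups}]\|\lesssim x$. Put $Y^n=y+\tPi[\Ups^n]-n\sum_l\pi_l\bar z^l$. Combining the last bound with \eqref{lay2} and Lemma \ref{lem-true}, we obtain
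\begin{equation}\label{noise}
\|Y^n-\sqrt n\hat Y\|\lesssim x .
\end{equation}
By \eqref{rep} and \eqref{fluid}, the difference $D=X^n-n\bar X$ satisfies
\[
D(t)=Y^n(t)+\int_0^t\bar z(t-s)\big(\Ups^n-n\bar\Ups\big)(s)\,ds .
\]
So $\|D\|\lesssim\|Y^n\|\lesssim\sqrt{nx}$, by Gronwall's inequality, \eqref{hatbound} and \eqref{noise}. For almost every time,
\[
\Ups^n-n\bar\Ups=\lambda(\bar SD_2-\bar X_2D_1)-\lambda D_1D_2/n,
\]
and the last term is $O(x)$. Thus $D$ and $\sqrt n\hat X$ solve the same linear Volterra equation, with forcing terms which differ by $O(x)$. A last application of Gronwall's inequality gives $\|D-\sqrt n\hat X\|\lesssim x$. \hfill$\Box$

\section{Proof of the lower bound}\label{sec-lower}

In this section we prove Theorem \ref{thm-lower}. The process $A^n$ is nondecreasing. We show that its Gaussian approximation decreases by a multiple of $\log n$ over some interval.

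Fix $0<\gamma<1/2$, and let $\ell=\gamma\log n$ and $N=\lfloor n\bar A(T)/\ell\rfloor$. Choose $N$ consecutive subintervals of $[0,T]$, on each of which $n\bar A$ increases by $\ell$. At least $N/2$ of them have length at most $2T/N$; call these short. We have
\[
n\bar A(t)+\sqrt n\hat A(t)=\Big(n\bar A(t)+\sqrt n\int_{[0,t]\times\sZ}\sqrt{\bar\Ups(s)}\,W(ds,dz)\Big)+\sqrt n\int_0^t\hat\Ups(s)ds .
\]
The increments of the term in parentheses over our intervals are independent Gaussian variables with mean and variance $\ell$. Each is at most $-\ell$ with probability $n^{-2\gamma+o(1)}$. As $N=n^{1-o(1)}$, this happens on some short interval with probability tending to $1$.

Over a short interval, the last term changes by at most $2T\sqrt n\|\hat\Ups\|/N$. This tends to $0$ in probability, since $\|\hat\Ups\|$ is tight by \eqref{hatbound}. So, with probability tending to $1$, the process $n\bar A+\sqrt n\hat A$ decreases by at least $\ell-1$ over some interval. Its uniform distance from every nondecreasing function is then at least $(\ell-1)/2$. Taking $\gamma$ close to $1/2$ proves the theorem. \hfill$\Box$

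\section{Appendix}

\subsection{Maximal inequalities}
In the next lemma, $\Pi$ and $W$ are a PRM and a white noise as in Section \ref{sec-layers}, with respect to some filtration.

\begin{lemma}\label{lem-max}
Let $(\theta_t)$ be admissible and let $x\ge1$.
\begin{enumerate}
\item[(i)] The class $\{\theta_{a,t}\}$, and every subclass, is $\kappa$-regular with $\kappa=(d+1)(4v+1)$.
\item[(ii)] If $f(s,u)$ is predictable, $|f|\le1$ and $\int|f(s,u)|du\le\delta$, then
\[
\P\Big(\Big\|\int\theta f\,d\tPi\Big\|>C(\sqrt{\delta x}+x)\Big)\le C(1+\delta)^2e^{-x}.
\]
\item[(iii)] If $g$ is predictable and $|g|\le\beta$, then $\|W[g]\|\lesssim\beta\sqrt x$ at level $x$.
\item[(iv)] If $g$ is predictable, $|g|\lesssim\sqrt n$ and $\log n\le x\le n$, then
\[
\P\Big(\|W[g]\|>C(\sqrt{\delta x}+1),\ \int_0^Tg(s)^2ds\le\delta\Big)\le Ce^{-x}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a coordinate $a$. Let $w_t(s,z)\le4v$ be the supremum of the sums of squared increments of $\theta_{a,\cdot}(s,z)$ over the partitions of $[0,t]$. Then $(\theta_{a,t}-\theta_{a,t'})^2\le w_t-w_{t'}$ for $t'\le t$. Let $h$ be any probability and $0<\varepsilon\le1$. The sets
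\[
J=\Big\{t:k\varepsilon^2\le\int w_t\,dh<(k+1)\varepsilon^2\Big\},\qquad k\ge0,
\]
divide $[0,T]$ into at most $4v\varepsilon^{-2}+1$ intervals. The oscillation of $\theta_{a,\cdot}$ on $J$ is bounded by $\omega_J=\min\big(2,(\sup_Jw-\inf_Jw)^{1/2}\big)$. By monotone convergence, $\int\omega_J^2dh\le\varepsilon^2$. This proves (i).

For (ii), take $h=ds\,P(dz)/T$ and $\varepsilon=1/(1+\delta)$, and choose one time $t_J$ in each $J$. For $t\in J$,
\[
\Big|\int(\theta_{a,t}-\theta_{a,t_J})f\,d\tPi\Big|\le\int\omega_J|f|\,d\tPi+2T\delta\varepsilon .
\]
It remains to apply Bernstein's inequality to $O((1+\delta)^2)$ martingales, with jumps at most $2$ and predictable variation at most $4T\delta$.

If $|g|\le\beta$, the exponential martingale inequality shows that $W[g]$ has sub-Gaussian increments for $\beta\rho$, where $\rho$ is the $L^2(ds\,P(dz))$ distance between the functions $\theta_{a,t}$. The covering numbers for $\rho$ are $O(\varepsilon^{-2})$. By chaining \cite[Chapter 11]{LT}, at level $x$, all increments over distances at most $\varepsilon\le1$ are bounded by $C\beta\varepsilon\sqrt{\log(2/\varepsilon)+x}$. With $\varepsilon=1$, and the sub-Gaussian bound at the $O(1)$ points of a $1$-net, this gives (iii).

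For (iv), take $\varepsilon=1/n$, so that these increments are bounded by a constant. At each of the $O(n^2)$ points of an $\varepsilon$-net, the exponential martingale inequality bounds by $2e^{-3x}$ the probability that $\int g^2\le\delta$ and $|W[g]|>\sqrt{6\delta x}$.
\end{proof}

\subsection{From a family of couplings to a single coupling}
The layers of Section \ref{sec-layers} depend on the level $x$. The following lemma removes this dependence. It is applied to the values of the processes on a countable dense set of times containing $T$. The factor $C$ in the definition of ``at level $x$'' is absorbed by increasing $b$.

\begin{lemma}\label{lem-merge}
Let $Y$ and $G$ be random elements of $\RR^I$, with $I$ countable, and let $\|\cdot\|$ be the supremum over $I$. Suppose that $G$ is Gaussian, with coordinate variances at most $\sigma^2$, where $\sigma\ge1$. Let $b\ge1$ and $x_0\ge\max(1,\log\sigma)$. Suppose that for each $x\ge x_0$ there is a coupling with $\P(\|Y-G\|>bx)\le e^{-x}$. Then there is a coupling with
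\[
\E\exp\big(\|Y-G\|/4b\big)\le Ce^{x_0},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By weak compactness of the set of couplings and lower semicontinuity, we may assume that $I$ is finite. For a closed set $A$, let $A^r$ be its closed $r$-neighborhood. The Gaussian isoperimetric inequality \cite[Chapter 1]{LT} gives $\P(G\in A^1)\ge\Phi(\Phi^{-1}(q)+1/\sigma)$ whenever $\P(G\in A)\ge q$, where $\Phi$ is the standard normal c.d.f. Since $\Phi'\ge c\min(\Phi,1-\Phi)$, this implies
\[
\P(G\in A^1)\ge q+c\min(q,1-q)/\sigma .
\]
For $0<u<1$, let $x(u)=x_0+\log\big(C_0\sigma/\min(u,1-u)\big)$, with $C_0$ a large absolute constant. If $\P(Y\in A)\ge u$, the hypothesis gives $\P(G\in A^{bx(u)})\ge u-e^{-x(u)}$. Enlarging the set by $1$ more makes up for the loss $e^{-x(u)}$. Therefore
\begin{equation}\label{hall}
\P(Y\in A)\ge u\quad\Longrightarrow\quad\P(G\in A^{2bx(u)})\ge u .
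\end{equation}

Let $f,g$ be bounded continuous functions with $f(y)-g(y')\le\exp(\|y-y'\|/4b)$ for all $y,y'$. Define $f^*(u)=\sup\{t:\P(f(Y)\ge t)\ge u\}$, and define $g^*$ from $g(G)$ in the same way. Applying \eqref{hall} to $A=\{f\ge f^*(u)\}$ gives $g^*(u)\ge f^*(u)-e^{x(u)/2}$. Hence
\[
\E f(Y)-\E g(G)\le\int_0^1e^{x(u)/2}du\le Ce^{x_0}.
\]
The result follows from Kantorovich duality \cite[Theorem 5.10]{Villani}.
\end{proof}

\end{document}
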